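\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\newcommand\PP{\mathbb{P}}
\newcommand\oo{\mathcal{O}}
\newcommand\A{\mathcal{A}}

\title{Threefolds in $\mathbb{P}^6$ that are not of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that, up to finitely many families, a smooth threefold in complex
$\PP^6$ that is not of general type lies on a hypersurface of degree at most
$12$. This reduces the finiteness conjecture for such threefolds to that case,
which remains open.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Ellingsrud and Peskine \cite{EP}, the smooth surfaces in $\PP^4$
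that are not of general type form finitely many families. The same is
conjectured for smooth $n$-folds in $\PP^N$ whenever $n\geq2$ and $N\leq 2n$
(see \cite{IT}). Schneider \cite{Sch} proved this for $N\leq 2n-2$, and Braun,
Ottaviani, Schneider and Schreyer \cite{BOSS} proved it for threefolds in $\PP^5$.
The argument in \cite{BOSS} has two steps. First the problem is reduced to
threefolds on a hypersurface of degree at most $12$, and then these are bounded
(see also \cite{EFG}).

In dimension three there remains the case of $\PP^6$. Here the Picard group need
not be cyclic, and the self-intersection formula gives only one numerical
relation. Ionescu and Toma \cite{IT} bounded some special classes, such as Fano
manifolds. Sabatino \cite{Sa} treated threefolds with a ruled hyperplane section,
under additional hypotheses.

We carry out the reduction step for all threefolds in $\PP^6$.

\begin{thm}\label{main}
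There is an integer $d_0$ such that every smooth threefold $X\subset\PP^6$ of
degree at least $d_0$ is of general type or lies on a hypersurface of degree at
most $12$.
\end{thm}

\begin{cor}
The smooth threefolds in $\PP^6$ that are not of general type and satisfy
$H^0(\mathcal I_X(12))=0$ form finitely many families.
\end{cor}

This falls short of the conjecture: we do not bound the threefolds lying on a
hypersurface of degree at most $12$.

To prove Theorem \ref{main}, we expand the forms on a hypersurface along a
hyperplane section of $X$ and count their possible initial terms. Such counts
appear in Hartshorne's work on formal functions \cite{Ha}. We need one with a
good constant, which is our second result. For a vector bundle $\A$ of rank two
and a nef and big divisor $H$ on a smooth projective surface, put
\[
\Phi(\A,H)=\limsup_{m\to\infty}\frac{24}{m^4}\sum_{j\geq0}
h^0\bigl(S^j\A^*\otimes\oo(mH)\bigr).
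\]

\begin{thm}\label{count}
If $\A$ is globally generated and $c_1(\A)^2\geq1.49\,c_2(\A)>0$, then
\[
c_2(\A)\,\Phi(\A,H)\leq1.853\,(H^2)^2.
\]
\end{thm}

In the application, the hypothesis on the Chern numbers comes from the
Bogomolov--Miyaoka--Yau inequality.

In Section \ref{prel} we estimate the Chern classes of the normal bundle, using
theorems of Campana--P\u aun and Chardin--Philippon. Section \ref{four} deals with
threefolds on a fourfold of bounded degree. Theorem \ref{count} is proved in
Section \ref{sym} and Theorem \ref{main} in Section \ref{hyp}. Section \ref{open}
states what is left open.

\section{Preliminaries}\label{prel}

We work over $\mathbb C$. Let $X\subset\PP^6$ be a smooth irreducible threefold
of degree $d$, with hyperplane class $H$ and normal bundle $N$. Pullbacks are
usually omitted from the notation, and $\PP(\cdot)$ parameterizes quotients of
rank one. If $J$ is the bundle of first jets of $\oo_X(1)$, we have exact sequences
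\[
0\to J^*\to 7\oo_X\to N(-1)\to0,\qquad 0\to\Omega^1_X\to J(-1)\to\oo_X\to0.
\]
Thus $N(-1)$ is globally generated, with determinant $L=K_X+4H$. Put
$\gamma_i=c_i(N(-1))H^{3-i}\geq 0$. The self-intersection formula $c_3(N)=d^2$ reads
\begin{equation}\label{self}
d^2=d+\gamma_1+\gamma_2+\gamma_3.
\end{equation}

We shall use the following three results.
\begin{itemize}
\item (Siu, see \cite[Thm.~2.2.15]{La}.) If $D_1,D_2$ are nef divisors on a
projective $n$-fold and $D_1^n>nD_1^{n-1}D_2$, then $D_1-D_2$ is big.
\item (Campana--P\u aun \cite[Thm.~7.11]{CP}.) If a positive tensor power of the
cotangent bundle of a projective manifold contains a big line bundle, then the
manifold is of general type.
\item (Chardin--Philippon \cite{ChP}, see also \cite[\S5]{Wa}.) An irreducible
variety of codimension $c$ and degree $d$ in $\PP^r$ is a component of the common
zero set of $c$ forms whose degrees have product at most $C_0d$. Here the integer
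$C_0$ depends only on $r$.
\end{itemize}

\begin{lemm}\label{siu}
If $X$ is not of general type, then $\gamma_3\leq6\gamma_2$. Hence
$d^2\leq d+\gamma_1+7\gamma_2$.
\end{lemm}
\begin{proof}
The tautological class $\xi$ on the sixfold $\PP(J)$ is nef, with
$\xi^6=\gamma_3$ and $\xi^5H=\gamma_2$. If $\gamma_3>6\gamma_2$, then $\xi-H$ is
big, so $S^m(J(-1))\otimes\oo_X(-1)$ has a nonzero section for some $m$. This bundle is
filtered with quotients $S^i\Omega^1_X\otimes\oo_X(-1)$. One of them has a
nonzero section, necessarily with $i>0$. Then $X$ is of general type by the theorem of
Campana and P\u aun. The last assertion follows from (\ref{self}).
\end{proof}

\begin{lemm}\label{eqs}
There are forms $f_1,f_2,f_3$ vanishing on $X$, with independent differentials at
a general point of $X$, whose degrees $\delta_1\leq\delta_2\leq\delta_3$ satisfy
$\delta_1\delta_2\delta_3\leq C_1d$ for an absolute constant $C_1$.
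\end{lemm}
\begin{proof}
Take forms $P_1,P_2,P_3$ of degrees $p_1\leq p_2\leq p_3$ as in the theorem of
Chardin and Philippon. We work in an affine chart meeting $X$. Let
$(R,\mathfrak m)$ be the local ring of $\PP^6$ at the generic point of $X$. By the
refined B\'ezout theorem \cite[\S12.3]{Fu}, the ring $R/(P_1,P_2,P_3)$ has length at most
$C_0$. Hence $\mathfrak m^{C_0}\subset(P_1,P_2,P_3)$.

Suppose that $f_1,\dots,f_{i-1}$ have been constructed, with $\deg f_k=O(p_k)$.
The ring $\bar R=R/(f_1,\dots,f_{i-1})$ is regular of dimension $4-i$. If
$P_1,\dots,P_i$ all lay in $\mathfrak m^{C_0+1}\bar R$, then by Nakayama's lemma
the remaining $3-i$ forms would generate an ideal containing
$\mathfrak m^{C_0}\bar R$. This is impossible, so one of $P_1,\dots,P_i$ has order
$\nu$ in $\bar R$ with $1\leq\nu\leq C_0$.

The operators
$g\mapsto\partial(f_1,\dots,f_{i-1},g)/\partial(x_{k_1},\dots,x_{k_i})$ generate
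the derivations of $\bar R$. Each raises degrees by at most $\sum_{k<i}\deg f_k$.
Applying $\nu-1$ suitable ones gives a polynomial $f_i$ of order exactly one in
$\bar R$ and of degree $O(p_i)$. Finally we reorder the $f_i$ by degree.
\end{proof}

\begin{lemm}\label{gam}
With this notation, $\gamma_1\leq3\delta_3d$ and $\gamma_2\leq3\delta_2\delta_3d$.
\end{lemm}
\begin{proof}
On a general hyperplane section, the differentials of the $f_i$ give a generically
injective map $N(-1)\to\bigoplus\oo(\delta_i-1)$. After blowing up points, its image
$Q_i$ in the first $i$ summands is locally free. Put $M_i=\ker(Q_i\to Q_{i-1})$.
Then $\delta_iH-M_i$ is effective, which gives the first inequality. The $Q_i$ are
globally generated, so $M_1$ and $M_1+M_2$ are nef. Therefore
\[
\gamma_2=M_1M_2+(M_1+M_2)M_3\leq\delta_2M_1H+\delta_3(M_1+M_2)H
\leq3\delta_2\delta_3d.\qedhere
\]
\end{proof}

\section{Threefolds on a fourfold of bounded degree}\label{four}

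As in the codimension two arguments of \cite{EP,EFG}, we show that a smooth
divisor of large degree on such a fourfold is numerically close to a hypersurface
section.

\begin{prop}\label{fourfold}
Fix $\sigma$. Suppose that $X$ lies on an integral fourfold $Z\subset\PP^6$ of degree
$\sigma$, and not in its singular locus. If $d$ is large enough in terms of $\sigma$,
then $X$ is of general type.
\end{prop}
\begin{proof}
All constants below depend only on $\sigma$. Choose a resolution
$\tilde Z\to Z$ that is an isomorphism over $Z_{\rm reg}$ and resolves the Gauss
map. The normal bundle of $Z_{\rm reg}$ then extends to a rank two quotient $B$ of
$T_{\PP^6}|_{\tilde Z}$. The fourfolds $Z$ form a bounded family. By noetherian
induction, we can therefore choose the resolutions and a constant $C$ so that the systems
$|CH\pm K_{\tilde Z}|$ have no base points over $Z_{\rm reg}$.

Let $X'\subset\tilde Z$ be the strict transform of $X$. The map $X'\to X$ is an
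isomorphism over an open set $X^\circ$ whose complement has codimension at least
two. For a complete irreducible curve $\alpha\subset X^\circ$ meeting $Z_{\rm reg}$,
adjunction gives
\begin{equation}\label{adj}
K_X\cdot\alpha=X'\cdot\alpha+O(H\cdot\alpha).
\end{equation}
Put $\Lambda=c_1(N)=K_X+7H$, which is very ample, and $D=X'-(d/\sigma)H$.

\emph{Step 1. We have $DH^3=0$ and $D^2H^2\geq-O(d)$.}
On a resolution of $X'$, the bundle $N$ surjects onto $B$. Since $B$ is globally
generated,
\[
d^2=c_3(N)=(\Lambda-c_1(B))\,c_2(B)\leq\Lambda\,c_2(B).
\]
Let $F\in|\Lambda|$ be general, and let $v$ be a general vector field on $\PP^6$.
The section of $B$ induced by $v$ has $\Lambda c_2(B)$ transversal zeros on $F$,
all lying in $Z_{\rm reg}$. Let $g=(g_1,g_2)$ be local equations of $Z$ at one of them.
The map $(y,t)\mapsto t^{-1}g(\exp(tv)y)$, for $y\in F$, extends to $t=0$ as $dg(v)$.
By the implicit function theorem, each zero gives an isolated point of
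$\exp(tv)F\cap Z$ for small $t\neq0$. B\'ezout's theorem now yields
$\Lambda c_2(B)\leq\sigma\Lambda H^2$.

Thus $\Lambda H^2\geq d^2/\sigma$. Applying (\ref{adj}) to a general curve section,
we get $X'^2H^2\geq d^2/\sigma-O(d)$. As $X'H^3=d$ and $H^4=\sigma$, the claim follows.

\emph{Step 2. If $\alpha$ is the intersection of two general members of $|\Lambda|$
and $e=H\cdot\alpha$, then $D\cdot\alpha=O(e\sqrt d)$.}
Let $\pi\colon\tilde Z\to\PP^4$ come from a general linear projection, chosen before
$\alpha$. It is finite and \'etale over a general point of $\pi(X')$. Let
$W_i\subset\PP^4$ be the locus where its fibres have dimension at least $i$. Then
$\dim W_1\leq2$ and $\dim W_2\leq1$. The curve $\pi(\alpha)$ misses $W_2$ and is not
contained in $W_1$. For a general point $o\in\PP^4$ put
\[
T_0=\{(x,p)\in\alpha\times\PP^4\mid p\in\langle o,\pi(x)\rangle\},
\qquad T=T_0\times_{\PP^4}\tilde Z.
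\]
The ruled surface $T_0$ misses $W_2$, and only finitely many of its points map to
$W_1$. The scheme $T$ is locally cut out by four equations in a smooth sixfold. So it is a
local complete intersection surface, and each of its components dominates $T_0$.

The preimage under $\pi$ of a general line through a point over which $\pi$ is finite and
\'etale is irreducible, by Bertini's theorem. Hence $T$ is integral. Its class in
$\tilde Z$ is $eH^2$, and its dualizing class is $K_{T_0}+K_{\tilde Z}+5H$.

Let $T'$ be the minimal resolution of the normalization of $T$. The section
$x\mapsto(x,\pi(x))$ of $T_0$ has self-intersection $e$. The inclusion
$\alpha\subset\tilde Z$ lifts it to a curve $\alpha'\simeq\alpha$ on $T'$. The
class $K_{T'}$ is the dualizing class of $T$ minus an effective divisor that
does not contain $\alpha'$. So adjunction gives
\[
\alpha'^2\geq e-(K_{\tilde Z}+5H)\cdot\alpha\geq-O(e).
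\]
On $T'$, both $D$ and $\alpha'-H/\sigma$ are orthogonal to the nef and big class $H$.
Their squares are at least $-O(de)$ and $-O(e)$ respectively, the first by Step 1.
The claim follows from the Hodge index theorem.

By Step 2 and (\ref{adj}),
\[
\Lambda^3=\Lambda\cdot\alpha\geq\bigl(d/\sigma-O(\sqrt d)\bigr)\Lambda^2H.
\]
For large $d$ this exceeds $21\Lambda^2H$, and then $K_X=\Lambda-7H$ is big by Siu's
criterion.
\end{proof}

\section{Counting sections of symmetric powers}\label{sym}

In this section $S$ is a smooth projective surface, $H$ is a nef and big divisor,
and $\A$ is a globally generated bundle of rank two with $c=c_2(\A)>0$. Write
$c_1=c_1(\A)$ and
\[
h=H/\sqrt{H^2},\qquad \ell=c_1h,\qquad \rho=c\,\Phi(\A,H)/(H^2)^2.
\]
Let $a\leq a'$ be the Harder--Narasimhan slopes of $\A$ with respect to $h$, so
$a+a'=\ell$. The extreme slopes of $S^j\A$ are then $ja$ and $ja'$ (see \cite{GKP} for
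polarizations that are not ample). We put $x=m\sqrt{H^2}$, so that $mH=xh$.
Error terms may depend on $S$, $H$ and $\A$.

If $a<a'$, we blow up points, which changes none of these numbers, to obtain an
extension of line bundles
\begin{equation}\label{hn}
0\to M'\to\A\to M\to0,\qquad Mh=a,\quad M'h=a',\quad MM'=c.
\end{equation}
Here $M$ is globally generated, hence nef.

For a nef divisor $P$ on a fixed smooth surface with an ample divisor $A_0$, we have
\begin{equation}\label{rr}
h^0(P)\leq\tfrac12P^2+O(PA_0+1).
\end{equation}
Indeed, fix an effective divisor $G$ with $G-K$ ample. Then
$h^0(P)\leq h^0(P+G)=\chi(P+G)$.

\begin{lemm}\label{hodge}
We have $c\leq2a\ell$, and in particular $a>0$. If $a<a'$ and $c_1^2\geq\lambda c$
with $0\leq\lambda\leq2$, then $c\leq2a\ell-\lambda a^2$.
\end{lemm}
\begin{proof}
If $a=a'$, global generation and the Hodge index theorem give
$c\leq c_1^2\leq\ell^2=2a\ell$. Otherwise, apply the Cauchy--Schwarz inequality on
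$h^\perp$ to $M-ah$ and $c_1-\ell h$. Since $M^2\geq0$, we obtain
\[
c\leq Mc_1\leq a\ell+a\sqrt{\ell^2-\lambda c}.
\]
For $c\geq a\ell$ the second assertion follows by squaring. For $c\leq a\ell$ it holds
because $\lambda a\leq\ell$. Taking $\lambda=0$ gives the first assertion.
\end{proof}

\subsection{A bound for bundles that are close to semistable}

\begin{prop}\label{first}
If $0<t\leq\min(a,\sqrt c)$, then $\rho\leq(t^2+c)/(t\ell)$.
\end{prop}
\begin{proof}
Let $\eta$ be the tautological class on $Q=\PP(\A)$. It is base point free and
satisfies $\eta^2=c_1\eta-c_2(\A)$. We have
\[
H^0(S,S^j\A^*(mH))=H^0\bigl(Q,mH+j(\eta-c_1)\bigr).
\]
Let $T\in|\eta|$ be very general. It is a smooth irreducible surface, and it contains
no curve of the base locus of the mobile part of any of the countably many systems below.

Filter the above space by the order $i$ of vanishing along $T$, where $0\leq i\leq j$.
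The $i$-th graded piece $V_{i,j}$ is the restriction to $T$ of the space of sections of
$D_{i,j}=mH+j(\eta-c_1)-i\eta$. It is zero unless $ja\leq x$, so only $O(m^2)$ pairs
$(i,j)$ occur.

Suppose $V_{i,j}\neq0$, and write $|D_{i,j}|=F+|P|$ with $F$ the fixed part. Then
$P|_T$ is nef, and (\ref{rr}) gives
\[
2\dim V_{i,j}\leq P^2\eta+O(m).
\]
Write $P=b\eta+P_0$ and $F=(j-i-b)\eta+F_0$, where $P_0,F_0$ are divisors on $S$ and
$0\leq b\leq j-i$. With $\Pi=P_0+bc_1$ we have
\[
P^2\eta=\Pi^2-cb^2\leq(\Pi h)^2-cb^2.
\]
The divisor $F$ gives a nonzero map $\oo(-F_0)\to S^{j-i-b}\A$. Hence
$F_0h\geq-(j-i-b)a'$, that is, $F\eta h\geq(j-i-b)a$. Since $D_{i,j}\eta h=x-i\ell$,
we get
\[
0\leq\Pi h=P\eta h\leq x-i\ell-t(j-i-b).
\]

Now put $u=i/x$ and $v=(j-i)/x$, and sum over $i$ and $j$. We obtain
\[
\rho\leq12c\iint_{u,v\geq0}\psi\,du\,dv,\qquad
\psi=\max_{0\leq\beta\leq v}\Bigl(\bigl(y-t(v-\beta)\bigr)_+^2-c\beta^2\Bigr),
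\qquad y=1-\ell u.
\]
As $t^2\leq c$, the function $\psi$ vanishes for $y\leq0$ and for $v\geq y/t$.
Elsewhere
\[
\psi=y^2-cv^2\quad\text{for }v\leq\frac{ty}c,\qquad
\psi=\frac{c\,(y-tv)^2}{c-t^2}\quad\text{for }\frac{ty}c<v<\frac yt.
\]
Therefore $\int\psi\,dv=\frac{y^3}3\bigl(\frac tc+\frac1t\bigr)$ for $y\geq0$. Finally,
$\int y_+^3\,du=1/(4\ell)$.
\end{proof}

\subsection{A bound for unstable bundles}

\begin{prop}\label{second}
Assume $a<a'$ and put $\kappa=c/(aa')$. If $\kappa\leq1$, then $\rho\leq1$.
If $\kappa\geq1$, then $\rho\leq3-3\kappa^{-1}+\kappa^{-2}$.
\end{prop}
\begin{proof}
By (\ref{hn}), it suffices to bound the sum of the numbers $h^0(mH-iM-i'M')$ over
$i,i'\geq0$. Put
\[
u=ia/x,\qquad v=i'a'/x,\qquad p=1-u-v,\qquad q=1-\kappa v.
\]
If the system is not empty, its mobile part $P$ is nef and satisfies
\[
0\leq Ph\leq xp,\qquad 0\leq PM\leq xaq.
\]
For $\tau\geq0$, the class $h+(\tau/a)M$ is nef with square at least $1+2\tau$.
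The Hodge index theorem gives
\[
P^2\leq x^2\,\frac{(p+\tau q)^2}{1+2\tau}.
\]
Thus $P^2\leq x^2p^2$ always. If $p>q$, we take $\tau=(p-q)/q$, or let $\tau\to\infty$
when $q=0$, and obtain $P^2\leq x^2(p^2-(p-q)^2)$. By (\ref{rr}),
\[
\rho\leq12\kappa\iint_{u,v,p,q\geq0}\bigl(p^2-(p-q)_+^2\bigr)\,du\,dv.
\]
The right side is at most $\kappa$. For $\kappa\geq1$ it equals
\[
4\kappa\int_0^{1/\kappa}\bigl((1-v)^3-(\kappa-1)^3v^3\bigr)\,dv
=3-\frac3\kappa+\frac1{\kappa^2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{count}}
If $c\leq a^2$, Proposition \ref{first} with $t=\sqrt c$ gives $\rho\leq1$. So assume
$c>a^2$. There are three cases.
\begin{enumerate}
\item Let $a=a'=\ell/2$. Then $c\leq\ell^2/1.49$, and Proposition \ref{first} with
$t=a$ gives $\rho\leq\frac12+\frac2{1.49}<1.843$.
\item Let $0.3\,\ell\leq a<a'$. Lemma \ref{hodge} and Proposition \ref{first} with $t=a$
give $\rho\leq2-0.49\,a/\ell\leq1.853$.
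\item Let $a\leq0.3\,\ell$. Lemma \ref{hodge} gives $\kappa\leq2+0.51\,a/a'<2.22$.
The function $3-3\kappa^{-1}+\kappa^{-2}$ increases for $\kappa\geq1$, so
Proposition \ref{second} gives $\rho<1.852$.\qed
\end{enumerate}

\section{Threefolds on a hypersurface}\label{hyp}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that there is a sequence of threefolds $X$ with $d\to\infty$, none of general
type and none on a hypersurface of degree at most $12$. We pass to subsequences freely.

\emph{Step 1. The numerical data.}
By Lemmas \ref{siu}, \ref{eqs} and \ref{gam},
\[
d^2\leq25\,\delta_2\delta_3d\leq25\,C_1d^2/\delta_1.
\]
So $\delta_1$ is bounded, and we may assume that the least degree $s\geq13$ of a
hypersurface containing $X$ is constant.

If $\delta_2$ were bounded, Proposition \ref{fourfold} would apply to the component of
$\{f_1=f_2=0\}$ containing $X$. Hence $\delta_2\to\infty$, and the same three lemmas give
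\begin{equation}\label{num}
\gamma_1=o(d^2),\qquad\gamma_2\geq\bigl(\tfrac17-o(1)\bigr)d^2.
\end{equation}

Let $S\subset\PP^5$ be a general hyperplane section of $X$. From now on we intersect on
$S$. Its normal bundle is $N|_S$. We have $L=K_S+3H$, $LH=\gamma_1$ and
\[
\gamma_2=K_S^2-c_2(S)+4K_SH+6d.
\]
Since $L^2\geq\gamma_2$, it follows from (\ref{num}) that $K_S^2=L^2+o(d^2)$ tends to
infinity. So $S$ is of general type, and $K_S^2\leq3c_2(S)$ by the
Bogomolov--Miyaoka--Yau inequality \cite{Mi}. Consequently
\begin{equation}\label{bmy}
L^2\geq\bigl(\tfrac32-o(1)\bigr)\gamma_2.
\end{equation}

\emph{Step 2. A bundle of rank two.}
A hypersurface of degree $s$ containing $X$ is integral. It is smooth at a general
point of $X$, since otherwise a partial derivative would be an equation of lower degree.
Let $Y=\{f=0\}\subset\PP^5$ be its hyperplane section.

Blow up points of $S$ so that the partial derivatives of $f$ generate an invertible
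ideal $\oo(-E)$. On the resulting surface $\tilde S$, the differential $df$ is a
surjection from $N(-1)$ to the nef line bundle $G=(s-1)H-E$. Put
\[
\A=\ker\bigl(N(-1)\to G\bigr)\otimes G\subset N(s-2).
\]
The Koszul map $\bigwedge^2(N(-1))\to\A$ is surjective. Hence $\A$ is generated by the
classes of the derivations
\[
\theta_{ik}=(\partial_if)\,\partial_k-(\partial_kf)\,\partial_i.
\]
We have $c_1(\A)=L+G$ and $c_2(\A)=\gamma_2+G^2=\gamma_2+O(d)$. By (\ref{bmy}),
Theorem \ref{count} applies to $\A$ for large $d$. Together with (\ref{num}) it gives
\begin{equation}\label{phi}
\Phi(\A,H)\leq7\cdot1.853+o(1)=12.971+o(1).
\end{equation}

Let $\mu d$ be the minimal slope of $\A$ with respect to $H$. Lemma \ref{hodge} reads
$c_2(\A)\leq2\mu\,c_1(\A)H$. Since $c_1(\A)H=o(d^2)$, we have $\mu\to\infty$.

\emph{Step 3. Expansion along $S$.}
Filter $H^0(\oo_Y(m))$ by the order of vanishing at the generic point of $S$, where
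$Y$ is smooth. A form $F$ of order $j$ has an initial term, which is a nonzero rational
section of $S^jN_{S/Y}^*(m)$.

The $\theta_{ik}$ annihilate $f$ and raise degrees by $s-2$. The value of the initial
term on $j$ of them is, up to a constant, the restriction to $S$ of the form obtained by
applying them to $F$. This value is regular, and the $\theta_{ik}$ generate $\A$.
Hence the $j$-th graded piece of the filtration embeds in
\[
H^0\bigl(\tilde S,\,S^j\A^*(m+j(s-2))\bigr).
\]
This space vanishes unless $j\mu\leq m+j(s-2)$. Since $\mu\to\infty$, that inequality
implies $m+j(s-2)\leq(1+\varepsilon)m$, where $\varepsilon$ does not depend on $m$ or $j$
and tends to zero with $1/d$. With $m'=\lceil(1+\varepsilon)m\rceil$ we conclude that
\[
h^0(\oo_Y(m))\leq\sum_{j\geq0}h^0\bigl(\tilde S,S^j\A^*(m')\bigr).
\]
The left side is $sm^4/24+O(m^3)$. Letting $m\to\infty$ for a fixed $X$ gives
$s\leq(1+\varepsilon)^4\Phi(\A,H)$. By (\ref{phi}) we get $s<13$ for large $d$, a
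contradiction.
\end{proof}

\section{Open problems}\label{open}

By Theorem \ref{main}, the finiteness conjecture in dimension three is equivalent to a
positive answer to the following question.

\begin{prob}
Is the degree bounded for smooth threefolds in $\PP^6$ that are not of general type and
lie on a hypersurface of degree at most $12$?
\end{prob}

A better constant in Theorem \ref{count} would not be enough to answer it. Take the
product of two smooth plane curves of degree $\delta$, with $H=\oo(1,1)$ and
$\A=\oo(\delta,0)\oplus\oo(0,\delta)$. Then $H^2=2\delta^2$, $c_2(\A)=\delta^4$ and
$\Phi(\A,H)=6$. So the constant is at least $3/2$, and improving it cannot lower the
bound $12$ below $10$.

\begin{prob}
What is the best constant in Theorem \ref{count} under the hypothesis
$2c_1(\A)^2\geq3c_2(\A)$?
\end{prob}

\end{document}
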